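# A short proof of the Markovian linearization theorem for random walks on groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bordenave and Dubail proved that a finitely supported random walk on a group can be recovered, along a renewal sequence of stopping times, from a nearest-neighbour coloured random walk, and that reversibility can be preserved. We give a shorter proof with a single construction. Once all jumps are written as words of the same length, the time at which a jump is completed is independent of the jump itself. There are then no weights to adjust and no hitting probabilities to compute.

## 1. Introduction

Linearization trades the degree of a non-commutative polynomial for the size of its matrix coefficients; see [7, Chapter 10]. The kernel of a finite range random walk on a group is a polynomial in the generators. Bordenave and Dubail [1] showed that it can be linearized within the class of Markov kernels, and used this to describe harmonic measures on free products. This note gives a simpler proof of their linearization theorem. The applications are not revisited.

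### 1.1 Coloured random walks on groups

Let $G$ be a group with identity $e$, generated by a non-empty finite symmetric set $S$. The random walk $(X_n)$ driven by a probability measure $p$ on $G$ starts at $e$ and has iid increments $X_{n-1}^{-1}X_n$ of law $p$. It is reversible when $p$ is *symmetric*, that is, $p_g=p_{g^{-1}}$ for all $g$.

**Definition 1.** Let $(\tilde p_g)_{g\in G}$ be non-negative $r\times r$ matrices whose sum $P$ is stochastic. The associated *coloured random walk* is the Markov chain on $G\times[r]$ that moves from $(x,u)$ to $(xg,v)$ with probability $\tilde p_g(u,v)$. Its *support* is $\{g:\tilde p_g\neq0\}$. It is *nearest-neighbour* if its support lies in $S\cup\{e\}$.

We call $x$ the position and $u$ the colour. These chains are also known as random walks with internal degrees of freedom [5, 6].

**Irreducibility.** A coloured walk is *quasi-irreducible* if its support generates $G$ and $P$ is irreducible.

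**Reversibility.** It is *reversible* if, for some positive measure $\pi$ on the colours,
$$
\pi(u)\,\tilde p_g(u,v)=\pi(v)\,\tilde p_{g^{-1}}(v,u)\qquad\text{for all } g,u,v. \tag{1}
$$

### 1.2 Main result

**Definition 2.** A quasi-irreducible nearest-neighbour coloured walk $(Y_t)$, started at $(e,1)$, *linearizes* $(X_n)$ if it has stopping times $0=\tau_0<\tau_1<\cdots$ such that:

1. the process $(Y_{\tau_n})_{n\ge0}$ has the law of $((X_n,1))_{n\geq0}$;
2. the differences $\tau_n-\tau_{n-1}$ are iid with finite mean.

**Theorem 1** (Bordenave and Dubail [1]). *Suppose that the support of $p$ is finite and generates $G$. Then $(X_n)$ is linearized by a coloured random walk with finitely many colours. If $(X_n)$ is reversible, the coloured walk can be chosen reversible. In both cases, its support can be taken inside $S$.*

The last sentence settles a point of convention. The definition in [1] asks for support in $S$, whereas the constructions there use the step $e$ when $p_e>0$. We prove the theorem under both readings.

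**Earlier work.** The proof in [1], the only one we know of, uses two constructions. The first refines a naive walk that spells out each jump letter by letter. The second, for symmetric $p$, chooses mutually inverse words for $g$ and $g^{-1}$, identifies their colours, and moves along them by coin tossing. Long words are crossed less often than short ones, so $p$ is reweighted by word length. The resulting law is computed from the gambler's ruin formula, with a further argument when $p_e>0$.

We keep from [1] the letter-by-letter walk and the coin tossing, and make two changes.

- All words are padded to a common length. This replaces the reweighting and the ruin computation by an independence argument, and $e$ is treated like any other jump.
- Each word has its own cycle of colours, which can be entered from either end. Reversibility is then automatic, whichever words are chosen, and one construction covers both cases.

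The remaining ingredients are classical. The graph of colours is the flower automaton of a set of words [2]. Averaging a chain with its time reversal is the additive reversibilization of [4]. Equal subdivision of edges only changes the time of a random walk, which is a form of the series law for networks [3]. Traces of coloured walks on subsets of colours appear in [5]. The proof uses no result from these references.

**Organization of the paper.** Section 2.1 defines the coloured walk and Section 2.2 recovers $(X_n)$ from it. This proves Theorem 1 with steps in $S\cup\{e\}$. Section 2.3 removes the identity steps.

## 2. Linearization: proof of Theorem 1

Let $K$ be the support of $p$. Fix $L\ge3$ large enough that every $g\in K$ can be written as
$$
g=s_1(g)\cdots s_L(g),\qquad s_k(g)\in S\cup\{e\},
$$
and choose one such word for each $g$. Set $\theta=1/2$ if $p$ is symmetric, and $\theta=1$ otherwise.

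**General idea.** One source of randomness selects the words, and another decides whether to read them forwards or backwards. Since the words have equal length, the second source alone determines when a word has been read in full.

### 2.1 The coloured walk

The colours are $1$ and the pairs $(g,k)$ with $g\in K$ and $0<k<L$. We use $(g,0)$ and $(g,L)$ as other names for $1$. Thus each $g\in K$ has a cycle through colour $1$, with labelled edges
$$
1=(g,0)\xrightarrow{\ s_1(g)\ }(g,1)\xrightarrow{\ s_2(g)\ }\cdots\xrightarrow{\ s_L(g)\ }(g,L)=1 .
$$
As $L\geq 3$, this graph has no loops or multiple edges.

Let $(g_t)_{t\ge0}$ be iid with law $p$. Independently, let $(\varepsilon_t)_{t\geq0}$ be iid signs with $\mathbb P[\varepsilon_t=1]=\theta$. Start from $Y_0=(e,1)$. At time $t$, the walk crosses one edge of its current cycle, forwards if $\varepsilon_t=1$ and backwards otherwise. If the colour is $1$, the current cycle is taken to be that of $g_t$. The position is multiplied on the right by the label of the edge for a forward step, and by its inverse for a backward step.

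This defines a nearest-neighbour coloured walk. Forward steps have positive probability, so $P$ is irreducible and every letter $s_k(g)$ is in the support. Since $K$ generates $G$, the walk is quasi-irreducible.

Put $\pi(1)=1$ and $\pi(g,k)=p_g$ for $0<k<L$. For the edge from $u=(g,k-1)$ to $v=(g,k)$, with label $s=s_k(g)$, we have
$$
\pi(u)\,\tilde p_s(u,v)=\theta\,p_g,\qquad \pi(v)\,\tilde p_{s^{-1}}(v,u)=(1-\theta)\,p_g . \tag{2}
$$
All other entries vanish. Hence (1) holds when $\theta=1/2$.

### 2.2 Recovering the original walk

Define the *clock* $C_t=\varepsilon_0+\cdots+\varepsilon_{t-1}$. The colour is $1$ exactly when $C_t\in L\mathbb Z$. Consider an excursion from colour $1$ that starts at time $t$. It stays on the cycle of $g_t$, and opposite crossings of an edge cancel. It therefore ends in one of two ways:

- it returns by the edge through which it left, and both the clock and the position are unchanged;
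- it goes round the cycle, the clock changes by $\varepsilon_tL$, and the position is multiplied by $g_t^{\varepsilon_t}$.

Let $\sigma_n$ and $\tau_n$ be the times at which the $n$-th excursion of the second kind starts and ends, with $\tau_0=0$. Equivalently,
$$
\tau_n=\min\{t>\tau_{n-1}:|C_t-C_{\tau_{n-1}}|=L\},\qquad
\sigma_n=\max\{t<\tau_n:C_t=C_{\tau_{n-1}}\}.
$$
The signs can be read from the successive colours, so the $\tau_n$ are stopping times for $Y$. Their differences are iid, being successive exit times of the clock from intervals of radius $L$. They have finite mean because any $2L$ consecutive plus signs force an exit.

By the two cases above, $Y_{\tau_n}=(x_n,1)$, where
$$
x_{n-1}^{-1}x_n=g_{\sigma_n}^{\varepsilon_{\sigma_n}} . \tag{3}
$$
Now condition on all the signs. The times $\sigma_1<\sigma_2<\cdots$ become deterministic, so the $g_{\sigma_n}$ are iid with law $p$. The exponents in (3) are also deterministic, and they do not affect this law: either $\theta=1$ and they all equal $1$, or $p$ is symmetric. Thus $(x_n)$ has the law of $(X_n)$, and $Y$ linearizes $X$. ∎

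**Remark 1.** The proof also shows that $(x_n)$ is independent of $(\tau_n)$. If $\theta=1$, then $\tau_n=nL$. If $\theta=1/2$, the martingale $C_t^2-t$ gives $\mathbb E[\tau_1]=L^2$.

**Remark 2.** Let $Q$ be the kernel obtained with $\theta=1$, which is the naive walk of [1] applied to padded words. By (2), the kernel obtained with $\theta=1/2$ is $(Q+Q^*)/2$, where $Q^*$ is the time reversal of $Q$.

### 2.3 Removing the identity steps

To prove the last sentence of Theorem 1, we skip the padding. Choose $L$ and the words so that $s_k(g)\in S$ for $k\le\ell_g$ and $s_k(g)=e$ for $k>\ell_g$, where $3\le\ell_g\le L$. Short words can be lengthened by factors $ss^{-1}$ with $s\in S$. Call the colours $(g,k)$ with $\ell_g\le k<L$ *hidden*, and the others *visible*.

Record $Y$ at time $0$, and then whenever its colour is visible and differs from the last recorded colour. By the strong Markov property, the records form a coloured walk $Y'$ on the visible colours. It moves on the same cycles, with the cycle of $g$ shortened to the word $s_1(g)\cdots s_{\ell_g}(g)$. Its support therefore lies in $S$. Forward steps still have positive probability, so it is quasi-irreducible.

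For distinct visible colours $u,v$, let
$$
w(u,v)=\sum \pi(u)P(u,z_1)\cdots P(z_j,v),
$$
where the sum runs over all $j\ge0$ and all hidden colours $z_1,\dots,z_j$. The walk $Y'$ moves from $u$ to $v$ with probability $w(u,v)/\pi'(u)$, where $\pi'(u)=\sum_{v\ne u}w(u,v)$. If $\theta=1/2$, reversing each path shows that $w$ is symmetric. Opposite moves carry inverse labels, so $Y'$ satisfies (1) with $\pi'$.

Finally, $Y$ completes an excursion round a cycle exactly when $Y'$ does. Let $\tau_n'$ be the end of the $n$-th such excursion of $Y'$, with $\tau_0'=0$. These are stopping times for $Y'$, since $\ell_g\geq3$, and their differences are iid by the strong Markov property. We have $Y'_{\tau'_n}=Y_{\tau_n}$ and $\tau_1'\le\tau_1$. Hence $Y'$ linearizes $X$. ∎

**Remark 3.** The walk $Y$ has $1+|K|(L-1)$ colours, and $Y'$ has $1+\sum_{g\in K}(\ell_g-1)$. The constructions of [1] generally use fewer, which is an advantage in computations.

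**Remark 4.** The reversible construction of [1] requires the word for $g^{-1}$ to be the formal inverse of the word for $g$. This needs a small adjustment for involutions. A word equal to its own formal inverse represents $e$ or a conjugate of a generator, so there is no such word for $ab$ in $(\mathbb Z/2\mathbb Z)^2$ with $S=\{a,b\}$. The issue does not arise here, because the words are chosen freely.
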